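\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cV{\mathcal V}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\title[The $\sin^2$-algorithm with three subtractions]{Three subtractions suffice for periodicity of the $\sin^2$-algorithm on all cubic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karpenkov's $\sin^2$-algorithm chooses each step from an infinite family of triangular transformations and one exceptional transformation $W$. We prove his conjecture that it remains eventually periodic on cubic vectors when $W$ is excluded. We then show that the whole family can be replaced by the three subtractions of a smaller coordinate from a larger one. Both results hold for totally-real and non-totally-real vectors, and neither needs a separating basis. For the triangular family we also bound the period by a power of the discriminant. The proofs use no computer.
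\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A vector $\xi\in\R^3$ is {\it cubic} if its coordinates form a basis of a cubic field. Its two conjugate vectors $\nu_1,\nu_2$ are either real (the {\it totally-real} case) or complex conjugate. Hermite~\cite{Hermite} asked for expansions that detect cubic irrationalities by their periodicity, as continued fractions detect quadratic ones.

O.~Karpenkov's $\sin^2$-algorithm~\cite{K1} is such an expansion for the triple $(\xi,\nu_1,\nu_2)$. It has at its disposal the triangular changes of basis $V_{\alpha,\beta;\gamma}$ and one further transformation $W$. It takes the one that makes the angle between the planes $(\xi,\nu_1)$ and $(\xi,\nu_2)$ largest. Karpenkov proved periodicity in the totally-real case in~\cite{K1} and in the other case in~\cite{K2}. Both proofs use a computer, and both begin with a preliminary search for a so-called separating basis. Conjectures~2 and~3 of~\cite{K2} state that $W$ and this search, respectively, can be omitted.

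The complex algorithm was also introduced and studied by L.~Tagnon \cite{T1,T2}. In~\cite{T3} he proves its periodicity by hand and without a separating basis. Thus Conjecture~3 of~\cite{K2} is due to him. His theorem keeps $W$ and all the $V_{\alpha,\beta;\gamma}$, and it does not cover totally-real vectors. A slow algorithm with a different selection rule appears in~\cite{FISTY}, with periodicity proved for special families.

We remove $W$, and we also remove all but three of the other transformations (see Theorem~\ref{main}).

\vspace{2mm}
\noindent{\bf Main result.}
{\it The $\sin^2$-algorithm without $W$ is eventually periodic for every triple of conjugate cubic vectors, totally-real or not, from every basis in which $\xi$ is positive. The same is true if the only steps allowed at $\xi=(x,y,z)$, $x\ge y\ge z$, are
$$(x-y,\,y,\,z),\qquad (x-z,\,y,\,z),\qquad (x,\,y-z,\,z).$$
Conversely, if the coordinates of $\xi$ are independent over $\Q$, periodicity implies that the triple is cubic.}
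\vspace{2mm}

The proofs in~\cite{K2,T3} rest on the fact that a small angle can always be increased in one step. Without $W$ this is false (Remark~\ref{false}), so we have to follow the choices that the algorithm actually makes. The argument has three parts.

\noindent{\it $($i$)$ Finiteness.} As in~\cite{K1,K2,T2}, a cubic orbit has finitely many states whose angle exceeds a given bound. We give a short quantitative proof for both signatures.

\noindent{\it $($ii$)$ Flat local maxima.} We locate the limiting configurations of zero angle that no subtraction improves.

\noindent{\it $($iii$)$ Recovery.} Near each of them the algorithm later regains more than it loses. This takes at most two steps for the triangular family. For the three subtractions we follow runs of unbounded length.

The normal form and the compactification in Section~\ref{sec-flat} come from~\cite{K2}. Improvement over a bounded number of steps occurs as a hypothesis in~\cite{T2}.

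\vspace{2mm}
\noindent{\bf Organization of the paper.} Section~\ref{sec-def} contains the definitions and the theorems. Part~(i) is Section~\ref{sec-caps}, and parts~(ii) and~(iii) are Section~\ref{sec-flat}. The theorems are proved in Section~\ref{sec-proofs}, and Section~\ref{sec-open} lists open questions.

\section{Definition of the algorithms and theorems on their periodicity}\label{sec-def}

\subsection{States and transformations}

\begin{definition}
A {\it state} is a triple $s=(\xi,\nu_1,\nu_2)$ of linearly independent vectors of $\C^3$, each taken up to a factor. Here $\xi=(x,y,z)$ is real with $x\ge y\ge z>0$, and either $\nu_1,\nu_2$ are real (a {\it real} state) or $\nu_2=\overline{\nu_1}$ (a {\it complex} state). The state is {\it cubic} if, after scaling, $\xi$ is cubic and $\nu_1,\nu_2$ are its conjugates.
\end{definition}

We also write $\xi=(x_1,x_2,x_3)$. Let $h,u,v$ be the rows of the basis dual to $\xi,\nu_1,\nu_2$. Using Hermitian norms, put
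$$S(s)=\frac{|u\times v|}{|u|\,|v|}.$$
This is the sine of the angle used in~\cite{K1} for real states and in~\cite{K2} for complex states.

For $G\in\mathrm{GL}(3,\Z)$ let $s_G$ be the same triple written in the basis of the columns of $G$. Then $\xi,u,v$ become $G^{-1}\xi,uG,vG$. As $u\times v$ is proportional to $\xi$,
\begin{equation}\label{ratio}
\frac{S(s_G)}{S(s)}=\frac{|G^{-1}\xi|}{|\xi|}\cdot\frac{|u|\,|v|}{|uG|\,|vG|}.
\end{equation}
We shall often use that
\begin{equation}\label{first}
|r_1|\le 2(y/x)|r|\qquad\text{for every row $r$ with $r\xi=0$.}
\end{equation}

The {\it JP-transformations} are
$$V_{\alpha,\beta;\gamma}=\begin{pmatrix}1&\gamma&\alpha\\0&1&\beta\\0&0&1\end{pmatrix}
\qquad\text{and}\qquad
W=\begin{pmatrix}1&1&0\\0&1&0\\1&0&1\end{pmatrix},$$
where $\alpha,\beta,\gamma$ are non-negative integers, not all zero. Such a $G$ is {\it admissible} if $G^{-1}\xi\ge0$. Let $\cV$ be the set of all $V_{\alpha,\beta;\gamma}$, and let $\cE$ consist of the three {\it subtractions}
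$$E_{12}=V_{0,0;1},\qquad E_{13}=V_{1,0;0},\qquad E_{23}=V_{0,1;0}.$$
The subtraction $E_{ij}$ is always admissible. It replaces $x_i$ by $x_i-x_j$, and the entry $r_j$ of a row by $r_j+r_i$. The norm of $E_{ij}^{\pm1}$ is $\varphi=(1+\sqrt5)/2$.

\subsection{The algorithms}

\begin{definition}
Let $\cF\supset\cE$ be a set of JP-transformations. Given a state $s$, choose an admissible $G\in\cF$ maximizing $S(s_G)$. Ties are broken by any rule depending only on $s$. Let $\Phi(s)$ be $s_G$ with the coordinates sorted. The {\it $\cF$-algorithm} iterates $\Phi$, and it terminates if a coordinate of $\xi$ vanishes. It is {\it eventually periodic} if the sequence $s_n=\Phi^n(s)$ is infinite and eventually periodic.
\end{definition}

The maximum exists, because the admissible $\alpha,\beta$ are bounded and $S(s_G)\to0$ if $\gamma\to\infty$ through admissible $G$. Comparison with a subtraction in~\eqref{ratio} gives
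\begin{equation}\label{loss}
S(\Phi(s))\ge\varphi^{-3}S(s)>S(s)/5.
\end{equation}
For $\cF=\cV\cup\{W\}$ we get the main stage of the algorithms of~\cite{K1,K2}.

\subsection{Periodicity}

\begin{theorem}\label{main}
Let $\cF=\cE$, or let $\cF$ be any set of JP-transformations containing $\cE$ and all $V_{0,0;\gamma}$ and $V_{0,1;\gamma}$, such as $\cV$ or $\cV\cup\{W\}$. Let $s$ be a complex state, or a real state in which the coordinates of $\xi$ are independent over $\Q$. Then the $\cF$-algorithm is eventually periodic for $s$ if and only if $s$ is cubic.
\end{theorem}

This contains Conjectures~2 and~3 of~\cite{K2} and their totally-real counterparts. The next theorem replaces the one-step inequality \cite[Theorem~1.17]{K2}. It assumes no algebraicity.

\begin{theorem}\label{two}
There is an absolute constant $\varepsilon_0>0$ with the following property. If $\cF\supset\cV$, $S(s)<\varepsilon_0$, and the algorithm does not terminate at $\Phi(s)$, then
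$$\max\big(S(\Phi(s)),S(\Phi^2(s))\big)\ge(1+\varepsilon_0)S(s).$$
\end{theorem}

\begin{corollary}\label{cor}
Let $\cF\supset\cV$.

\noindent$($i$)$ For a complex state, the algorithm terminates if and only if the coordinates of $\xi$ are dependent over $\Q$.

\noindent$($ii$)$ Let $s$ be cubic, scaled so that the coordinates of $\xi$ are integers of the cubic field, and let $D$ be their discriminant. Then the length of the period is $O(|D|^{15})$, with an absolute constant.
\end{corollary}

\section{Finiteness of $\varepsilon$-caps}\label{sec-caps}

The {\it $\varepsilon$-cap} of an orbit is the set of its states with $S\ge\varepsilon$. Let $s_0$ be cubic, scaled as in Corollary~\ref{cor}(ii), with $\nu_1,\nu_2$ the conjugates of $\xi$. Put
$$\Delta=|D|^{1/2}=|\det(\xi,\nu_1,\nu_2)|,\qquad H=\sum|h_i|x_i,$$
both evaluated at $s_0$.

\begin{proposition}\label{caps}
The $\varepsilon$-cap of the orbit of $s_0$ has $O\big((\Delta H^2/\varepsilon)^{30}\big)$ elements, with an absolute constant. Moreover, there is $K=K(s_0)$ such that every state of the orbit satisfies
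\begin{equation}\label{arith}
S\le Kz/x\qquad\text{and}\qquad S\le K(y/x)^2.
\end{equation}
\end{proposition}

\begin{proof}
We do not rescale along the orbit. The vectors $e_j$ of the current basis are non-negative in the initial basis, and $\sum x_je_j$ is the initial $\xi$. Hence $|h_j|\le H/x_j$ at every state. Up to factors of modulus $\Delta$, the vectors $\xi,\nu_1,\nu_2$ equal $u\times v$, $v\times h$, $h\times u$. In particular $|u||v|=|\xi|/(\Delta S)$.

By~\eqref{first} the third coordinates of $\nu_1$ and $\nu_2$ have moduli at most $3\Delta H|v|/x$ and $3\Delta H|u|/x$. The norm of $z$ is a non-zero integer, so
$$1\le 9\Delta^2H^2z\,|u||v|/x^2\le16\Delta H^2z/(xS).$$
The entries of $h$ form the trace-dual basis, and those of $u,v$ are their conjugates. So $Dh_1$ is a non-zero algebraic integer, and
$$|D|^{-3}\le|h_1u_1v_1|\le\frac Hx\cdot\frac{4y^2}{x^2}\cdot\frac{|\xi|}{\Delta S}.$$
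This proves~\eqref{arith}. Finally,
$$|\xi||\nu_1||\nu_2|\le\Delta|\xi|^2|h|^2/S\le9\Delta H^2(x/z)^2/S=O\big((\Delta H^2/S)^3\big).$$
The same bound holds for the ten integer coefficients of the cubic form $r\mapsto(r\xi)(r\nu_1)(r\nu_2)$. This form determines the state up to the order of its three vectors.
\end{proof}

\section{Flat local maxima}\label{sec-flat}

\subsection{The flat approximation}

For a real state scale $u,v$ so that $|u|=|v|$ and $u\cdot v\ge0$, and write $u,v=p\pm q$. For a complex state scale them so that $u,v=p\pm iq$ with real orthogonal rows $p,q$ and $|q|\le|p|$. In both cases $p\xi=q\xi=0$, and $t=|q|/|p|$ satisfies $S=2t/(1+t^2)\ge t$. Also $|uG||vG|$ differs from $|pG|^2$ by at most $|qG|^2$. Hence
\begin{equation}\label{approx}
S(s_G)=\kappa\,\frac{|G^{-1}\xi|}{|pG|^2+\theta_G|qG|^2},\qquad|\theta_G|\le1,
\end{equation}
where $\kappa$ does not depend on $G$. Put
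$$F(G)=\frac{|G^{-1}\xi|}{|pG|^2},\qquad N=|\xi|^2,\qquad L=|p|^2.$$
We say that $G$ {\it gains} if $F(G)>F(I)$. Let $N_{ij},L_{ij}$ be the values of $N,L$ after $E_{ij}$, and set
$$\delta_{ij}=1-\sqrt{N_{ij}/N},\qquad f_{ij}=-p_i(p_i+2p_j)-\delta_{ij}L.$$
Then $F(E_{ij})/F(I)=1+f_{ij}/L_{ij}$. Since $\sqrt{NN_{ij}}\ge N-x_ix_j$ by the Cauchy--Schwarz inequality,
\begin{equation}\label{delta}
\delta_{ij}=\frac{x_j(2x_i-x_j)}{N+\sqrt{NN_{ij}}}\le\frac{x_j(2x_i-x_j)}{2N-x_ix_j}\le\frac{x_ix_j}{N}.
\end{equation}
We also have
\begin{equation}\label{const}
\delta_{ij}<0.382,\qquad\delta_{12}+\delta_{13}<0.586,\qquad\delta_{13}<0.3.
\end{equation}
The first bound follows from $\delta_{ij}\le1-1/\varphi$. The second follows from $\sqrt{N_{12}}+\sqrt{N_{13}}\ge|(2x-y-z,2y,2z)|\ge\sqrt{2N}$. The third follows from the second, as $\delta_{13}\le\delta_{12}$.

Normalize $y=1$. Then $p_1=-\sigma/x$ with $\sigma=p_2+zp_3$. We regard $(\xi,p)$ as a point of the compact space
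$$X=\{(x,z,(p_2:p_3))\}=[1,\infty]\times[0,1]\times\R\mathrm P^1.$$
With $p_2^2+p_3^2=1$, the functions $xf_{12},xf_{13},f_{23}$ are continuous on $X$. At $x=\infty$ they equal
\begin{equation}\label{inf}
2\sigma p_2-L,\qquad2\sigma p_3-zL,\qquad-p_2(p_2+2p_3).
\end{equation}
A point of $X$ is {\it critical} if all three are non-positive there. A sequence of states {\it degenerates} to a point of $X$ if $t\to0$ and $(\xi,p)$ tends to that point.

\subsection{The critical points}

\begin{proposition}\label{crit}
Up to a factor in $p$, every critical point has one of the following types:
\begin{itemize}
\item[(0)] $z=0$ and $p=(0,0,1)$;
\item[(I)] $x<\infty$, $z>0$, and $p=(-1,b,c)$ with $0\le b,c<1$;
\item[(II)] $z>y/2$ and $p=(a,-b,c)$ with $0\le\frac74a<c<\frac34b$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $x=\infty$. If $p_2=0$, then~\eqref{inf} gives $z=0$. Otherwise $p=(0,-1,c)$, and the three values are $1-2zc-c^2$, $zc^2-2c-z$, $2c-1$. The second is positive for $c\le-1$, and the first for $-1<c\le0$. So $0<c\le1/2$, and then $z\ge3/4$. This is type~(II).

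Now let $x<\infty$, and exclude type~(0). Up to sign, $p$ has one of the three forms below, with $a,b,c\ge0$. Note first:
\begin{equation}\label{end}
\text{if $z>0$ and $p_k=0$, where $\{i,j,k\}=\{1,2,3\}$, then $f_{ij}>0$.}
\end{equation}
Indeed, $(p_i,p_j)$ is then proportional to $(x_j,-x_i)$, so $L_{ij}/L\le N_{ij}/N<1$. For $f_{12}$ this also holds when $z=0$.

\vspace{1mm}
\noindent{\it Case 1: $p=(a,b,-c)$ and $z>0$.} Rescale so that $z=1$; then $c=xa+yb$. Comparison of coefficients gives
$$L\le\frac{x^2+1}{2x-1}\,a(2c-a)+\frac{y^2+1}{2y-1}\,b(2c-b).$$
At a critical point $a(2c-a)\le\delta_{13}L$ and $b(2c-b)\le\delta_{23}L$. Since $\sqrt{NN_{ij}}>N/3$, formula~\eqref{delta} yields $1<3(N+1)/(4N)$. This contradicts $N\ge3$.

\vspace{1mm}
\noindent{\it Case 2: $p=(-1,b,c)$.} For fixed $\xi$ the point $(b,c)$ lies on the segment $yb+zc=x$, which is a ray if $z=0$. The functions
$$f_{12}=2b-1-\delta_{12}L,\qquad f_{13}=2c-1-\delta_{13}L$$
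are concave. By~\eqref{end}, positivity of $f_{12}$ at a point extends to all smaller $c$, and positivity of $f_{13}$ extends to all larger $c$. (If $z=0$, then $f_{13}=2c-1$.)

Suppose $x\ge\frac32(y+z)$. Rescale so that $y^2+z^2=1$ and put $m=(y+z)/2\ge1/2$. At the point $(\frac12,\frac12)+(x-m)(y,z)$ we have $L=\frac32+x^2-m^2<\frac43N$. Hence $g=2(x-m)-xL/N>0$, and by~\eqref{delta} $f_{12}\ge yg$ and $f_{13}\ge zg$ there. So no point of the segment or ray is critical.

Suppose $w=x/(y+z)<3/2$. If $c\ge\max(1,b)$, then $c\ge c'=\max(1,w)$. At the point of the segment with second coordinate $c'$ we have $f_{13}\ge2c'-1-0.3(1+2c'^2)>0$. So $f_{13}>0$ at $(b,c)$.

If $b\ge\max(1,c)$, then $b+c\le2w<3$. So $(b,c)$ lies in one of the quadrilaterals with vertices
$$(1,0),\ (3,0),\ (2,1),\ (1,0.77)\qquad\text{or}\qquad(1,0.77),\ (2,1),\ (1.5,1.5),\ (1,1).$$
The concave function $2b-1-0.382L$ is positive at the vertices of the first. The concave function $2(b+c-1)-0.586L$ is positive at those of the second. By~\eqref{const}, either $f_{12}>0$ or $f_{12}+f_{13}>0$.

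Thus a critical point has $b,c<1$, and $z>0$ follows from $yb+zc\ge y$.

\vspace{1mm}
\noindent{\it Case 3: $p=(a,-b,c)$.} Let $y=1$. With $b=1$ we have the segment (or ray) $xa+zc=1$ and the concave functions
$$f_{12}=a(2-a)-\delta_{12}L,\qquad f_{23}=2c-1-\delta_{23}L.$$
Again positivity of $f_{12}$ extends to smaller $c$, and that of $f_{23}$ to larger $c$. If we normalize $a=1$ instead, then $x=b-zc$, and by~\eqref{delta} $f_{12}>0$ whenever
\begin{equation}\label{test}
(2b-1)\Big(x+\frac{2+2z^2}{2x-1}\Big)-1-b^2-c^2>0.
\end{equation}

Let $z\le1/2$. We show that both functions are positive at the point $c=b/2+a/3$, so that no point is critical. Take $a=1$. Since $(2b-1)/(2x-1)\ge b/x\ge1+z/2$, the left side of~\eqref{test} is at least
$$\big(\tfrac34-z\big)b^2-\big(\tfrac43+\tfrac z6\big)b+\tfrac89+\tfrac43z+2z^2.$$
This is positive, because
$$(3-4z)\big(\tfrac89+\tfrac43z+2z^2\big)=\tfrac83+\tfrac49z+\tfrac23z^2-8z^3\ge\tfrac{37}{18}>\big(\tfrac{17}{12}\big)^2.$$
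Now take $b=1$. Then $2c-1=(2-z)/(3x+z)$, $a\le1-z/2$, and $c\le(5-z)/6$. The last two bounds give $zL\le17/16$. So
$$z(3x+z)L\le\tfrac{17}{16}\big(3x+\tfrac12\big)<2x^2+\tfrac{15}8\le2N-z,$$
and $f_{23}>0$ by~\eqref{delta}.

Let $z>1/2$. At $b=1$, $c=3/4$ we have $a<5/8$, $L<2$, and $\delta_{23}\le1/4$ by~\eqref{delta}. So $f_{23}>0$ there. At $a=1$, $c=7/4$ put $w=2x-1$. The left side of~\eqref{test}, multiplied by $4w$, equals
$$w^3-5w+(1+z^2)\big(28z-\tfrac{17}4w\big).$$
For $w\ge4$ this exceeds $w^3-14w>0$. For $w\le4$ it increases with $z$, and at $z=1/2$ it equals $w^3-\frac{165}{16}w+\frac{35}2>w^3-12w+16\ge0$. So a critical point has type~(II).
\end{proof}

\subsection{Recovery near points of type (I)}

At such a point $x=yb+zc<y+z$, and $b+c\ge1$ because $x\ge y\ge z$. We first find out what the algorithm does there.

\begin{lemma}\label{excl}
At a point of type {\rm(I)}, every admissible $V\in\cV$ other than $E_{12},E_{13}$ satisfies $F(V)<\max(F(E_{12}),F(E_{13}))$.
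\end{lemma}

\begin{proof}
Rescale so that $z=1$. Put $d=1-b\in(0,1)$ and $U=x-y=c-yd\in[0,1)$. For $V=V_{\alpha,\beta;\gamma}$ put $y'=y-\beta$, $U'=U+\beta-\alpha$, and $c'=U'+y'd$. Then
$$V^{-1}\xi=(U'+(1-\gamma)y',\,y',\,1),\qquad pV=(-1,\,b-\gamma,\,c').$$
Replacing $\gamma\ge2$ by $1$ keeps $V$ admissible and increases $F$. So let $\gamma\le1$.

\vspace{1mm}
\noindent{\it The case $\gamma=1$.} Admissibility gives $U'\ge U$, so $\beta\ge1$ unless $V=E_{12}$. We have
$$F(V)^2=\Psi(U',y'):=\frac{1+U'^2+y'^2}{(1+d^2+(U'+y'd)^2)^2}.$$
The logarithmic derivative of $\Psi$ in $U'\ge0$ is non-positive, since $U'\le c'$ and $1+d^2+c'^2\le2(1+U'^2+y'^2)$. So we may take $U'=U$. We claim:
\begin{equation}\label{claim}
\text{if $Y\ge1$ and $U+Yd\le b$, then $\Psi(U,y')<\Psi(U,Y)$ for $0\le y'<Y$.}
\end{equation}
Put $e=U+Yd$ and $w=1-(y'/Y)^2$. On passing from $Y$ to $y'$, the numerator of $\Psi$ drops by $wY^2$, and the base of the denominator drops by at most $w(e^2-U^2)$. As $(1-k)^2>1-2k$ for $k>0$, it suffices to prove
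$$Y^2(1+d^2+e^2)\ge2(e^2-U^2)(1+U^2+Y^2).$$
Using $Yd=e-U$, this becomes
$$Y^2(1-e^2+2U^2)\ge(e-U)\big(e+3U+2U^2(e+U)\big).$$
Now $Y^2\ge Y\ge(e-U)/(1-e)$. So~\eqref{claim} follows from
$$1-3U+2U^2\Big(\frac1{1-e}-e-U\Big)\ge\frac{(1-2U)^2(1+U^2)}{1-U}\ge0.$$
Here the left side increases with $e$, and the middle term is its value at $e=U$.

If $c\le b$, then~\eqref{claim} with $Y=y$ gives $F(V)<F(E_{12})$. Let $c>b$. Put $Y=y-1$ and $e=U+Yd=b+c-1<b$. By~\eqref{claim} it suffices to treat $\beta=1$, that is, $y'=Y$. Since $e^2-U^2\le2Y$,
$$\frac{N_{13}}{1+U^2+Y^2}\ge\frac{2+e^2+2Y^2}{1+e^2+Y^2}\ge\frac{2+e^2}{1+e^2}.$$
From $b<c$ we get $L_{13}\le(3+e^2)/2$ and $d\ge(1-e)/2$. Hence
$$\frac{(1+d^2+e^2)^2}{1+e^2}>1+e^2+2d^2\ge\frac43,\qquad
\frac{F(E_{13})^2}{\Psi(U,Y)}>\frac{16(2+e^2)}{3(3+e^2)^2}\ge1.$$

\vspace{1mm}
\noindent{\it The case $\gamma=0$.} If $\alpha>\beta$, then $c'\le c-1$ and $|V^{-1}\xi|^2<N_{13}$, so $F(V)<F(E_{13})$. Let $\alpha\le\beta$, so that $\beta\ge1$. The first coordinate of $V^{-1}\xi$ is $y'b+c'$, and the Cauchy--Schwarz inequality gives
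\begin{equation}\label{cs}
F(V)^2\le\frac{1+y'^2}{1+b^2+c'^2}.
\end{equation}

Let $c\le1/2$, so that $d\le1/(2y)$. By~\eqref{cs}, $F(V)<F(E_{12})$ follows from
$$(1+d^2+c^2)^2<(1+b^2)\frac{1+y^2}{1+(y-1)^2}.$$
For $y\le3$ the left side is at most $9/4$ and the right side is at least $5/2$. For $y\ge3$ the corresponding bounds are $(23/18)^2<61/36$.

Let $c\ge1/2$ and $\alpha<\beta$. Then $c'\ge1$, $N_{13}\ge2(1+y'^2)$, and $L_{13}^2\le(5/4+b^2)^2<2(2+b^2)$. So~\eqref{cs} gives $F(V)<F(E_{13})$.

Let $c\ge1/2$ and $\alpha=\beta$. Put $w=1-(y'/y)^2$. Since $c'\ge cy'/y\ge(1-c)y'/y$,
$$L_{13}-|pV|^2\le w(1-c)^2\le wL_{13}/6,\qquad N_{13}-|V^{-1}\xi|^2\ge wy^2\ge wN_{13}/3.$$
Thus $F(V)^2/F(E_{13})^2\le(1-w/3)/(1-w/6)^2<1$.
\end{proof}

The transformation $W$ is $E_{12}$ followed by the subtraction of $x-y$ from $z$. Let $W'$ be $E_{13}$ followed by the subtraction of $x-z$ from $y$. Then
$$pW=(c-1,b-1,c),\qquad pW'=(b-1,b,c-1).$$

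\begin{lemma}\label{second}
At a critical point of type {\rm(I)}, $W$ gains. If $F(E_{13})\ge F(E_{12})$, then $W'$ gains too.
\end{lemma}

\begin{proof}
Let $y=1$. The squared norm of $W$ and of $W'$ is the largest root of $\lambda^3-5\lambda^2+6\lambda-1$, which is below $13/4$. So each of them gains if it reduces $L$ to at most $0.55L$.

Let $c\ge1/2$. On the triangle $(0.9,0.5),(1,0.5),(1,0.75)$ we have $2b-1>0.382L$. So the critical point lies in the pentagon
$$(0,1),\ (0.5,0.5),\ (0.9,0.5),\ (1,0.75),\ (1,1).$$
The convex function $|pW'|^2-0.55L$ is negative at these vertices, so $W'$ gains. Exchanging $b$ and $c$, we see that $W$ gains if $b\ge1/2$.

Let $c<1/2$, and put $m=2x-1-z\ge0$. Then $L_{13}-L_{12}=2(b-c)>m$ and $L_{12}\le3/2$. Also $N_{13}-N_{12}=(1-z)m$ and $N_{12}\ge1$. So $L_{13}/L_{12}>1+2m/3\ge\sqrt{N_{13}/N_{12}}$, that is, $F(E_{13})<F(E_{12})$. This proves the assertion on $W'$.

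Finally let $b<1/2$. On the quadrilateral $(0,1),(\frac14,\frac34),(\frac12,\frac45),(\frac12,1)$ we have $2c-1>0.3L$. So the critical point lies in the triangle $(\frac14,\frac34),(\frac12,\frac12),(\frac12,\frac45)$. There $z\ge(1-b)/c\ge5/8$. With $U=x-1$ and $e=b+c-1$ we have $U\le e\le0.3<z^2$, whence
$$\frac{|W^{-1}\xi|^2}{N}\ge\frac{(1+z^2)(1-U)}{(2+z^2)(1+U)}>\frac9{16}(1-e)^2.$$
The convex function $|pW|^2-\frac34L+\frac32e$ is negative at the three vertices. Since $L<2$, we get $|pW|^2<\frac34(1-e)L$, and $W$ gains.
\end{proof}

\begin{proposition}\label{typeI}
Let $\cF\supset\cE$. Consider a sequence of states $s$ degenerating to a critical point of type {\rm(I)}, such that the algorithm does not terminate at $\Phi(s)$. Then
$$\limsup\ \max\big(S(\Phi(s)),S(\Phi^2(s))\big)/S(s)>1.$$
\end{proposition}

\begin{proof}
The admissible $\alpha,\beta$ are bounded along the sequence. Both $u$ and $v$ tend to $(-1,b,c)$, so~\eqref{ratio} is $O(\gamma^{-2})$ for large admissible $\gamma$. By~\eqref{loss} the chosen $\gamma$ is bounded too. Pass to a subsequence on which the chosen $G$ is constant. In the limit $G$ is admissible and $F(G)\ge\max(F(E_{12}),F(E_{13}))$. By Lemma~\ref{excl}, $G$ is $W$, $E_{12}$, or $E_{13}$.

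If $G=W$, Lemma~\ref{second} applies directly. Otherwise we use that $x<y+z$. If $G=E_{12}$, then $s_W$ is one subtraction away from $\Phi(s)$, so $S(\Phi^2(s))\ge S(s_W)$. If $G=E_{13}$, then likewise $S(\Phi^2(s))\ge S(s_{W'})$. Lemma~\ref{second} and~\eqref{approx} finish the proof.
\end{proof}

\begin{remark}\label{false}
At $\xi=(1,1,1)$, $p=(-2,1,1)$ both $E_{12}$ and $E_{13}$ multiply $F$ by $\sqrt{2/3}$. The first paragraph of this proof shows that $S(\Phi(s))/S(s)\to\sqrt{2/3}$ for the $\cV$-algorithm when $s$ degenerates to this point. So one step is not enough in Theorem~\ref{two}.
\end{remark}

\subsection{Recovery near points of type (II): long steps}

\begin{proposition}\label{long}
Let $\cF$ contain all $V_{0,0;\gamma}$ and $V_{0,1;\gamma}$. If states $s$ degenerate to a point of type {\rm(II)}, then $\liminf S(\Phi(s))/S(s)>1$.
\end{proposition}

\begin{proof}
Far enough along the sequence we may write $y=1$ and $p=(a,-1,c)$, with $0<c<1$ and $xa=1-zc$. Put $\gamma=\lceil x/2\rceil\le x$, $m=1-\gamma a$, and $M=a^2+m^2$. Then $zc\le m\le(1+c)/2$ and $1/2\le a+m\le1$, so $1/8\le M\le1$.

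Average over the admissible transformations $G=V_{0,0;\gamma}$ and $G=V_{0,1;\gamma}$ with weights $1-c$ and $c$. The mean of $|pG|^2$ is $M+c(1-c)$. The mean of $G^{-1}\xi$ is $(xm,xa,z)$, whose squared length is $x^2M+z^2$. Now
\begin{align*}
(x^2M+z^2)L-MN&=M\big((1-zc)^2+x^2c^2-1\big)+z^2(L-M)\\
&\ge z^2(L-M-M/x^2)\ge0.
\end{align*}
The last step uses $x^2(L-M)=x^2(1-m^2+c^2)\ge(1-z^2c^2)+c^2\ge1$. Hence one of the two transformations satisfies
$$F(G)^2/F(I)^2\ge ML/(M+c(1-c))^2.$$
The numerator minus the denominator is $MJ-c^2(1-c)^2$, where $J=1-m^2-2c+3c^2$. We have $J\ge2/3-M$, and $m\le(1+c)/2$ gives $J\ge2/11$. Using the first bound for $M\le1/2$ and the second for $M\ge1/2$, we get $MJ\ge13/192$. Since $c^2(1-c)^2\le12/192$, it follows that $F(G)^2/F(I)^2\ge1+1/300$. By~\eqref{first} we have $|qG|=O(|q|)$, so~\eqref{approx} gives the result.
\end{proof}

\subsection{Recovery near points of type (II): subtractions}

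\begin{proposition}\label{slow}
Let $\cF=\cE$. Suppose that cubic states $s$ degenerate to a point of type {\rm(II)} and that $tx/y\to0$. Then for all but finitely many of them $S(\Phi^n(s))\ge S(s)$ for some $n\ge1$.
\end{proposition}

\begin{proof}
Assume, passing to a subsequence, that $S(\Phi^n(s))<S(s)$ for all $n\ge1$. Normalize $\xi=(x_0,1,z)$ and $p=(1,-b_0,c)$. We may assume $z>1/2$ and $7/4<c<3b_0/4$. Put $\zeta=1-z\in(0,z)$.

Since $x_0=b_0-zc\ge b_0/4$, we have $|q|=O(tx_0)\to0$. Up to reordering, every $G$ below is the identity or some $V_{\alpha,\beta;\gamma}$ with $\beta\le1$ and $\alpha,\gamma\le b_0$, followed by at most one subtraction. So $|qG|\to0$ uniformly, by~\eqref{first}, and
$$S(s_G)/\kappa=|G^{-1}\xi|\big/\big(|pG|^2+o(1)\big).$$
The strict comparisons below survive a change of the values $|pG|^2$ by a small absolute constant. They therefore determine the choices of the algorithm.

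The first $E_{12}$ lowers $|\xi|$ by at most $1$ and lowers $L$ by $2b_0-1$. As it decreases $S$,
\begin{equation}\label{start}
S(s)/\kappa\le1/(2b_0-1-o(1)).
\end{equation}

\vspace{1mm}
\noindent{\it Step 1: a run of $E_{12}$.} Consider a position
$$\xi=(x,1,z),\qquad p=(1,-b,c),\qquad B=b-c\ge0,\qquad x=B+\zeta c.$$
Let $A$ be the subtraction of $z$ from the second coordinate. It gives
$$N_A=x^2+\zeta^2+z^2,\qquad L_A=1+b^2+B^2.$$

{\it If $x\ge1$, the algorithm does not choose $E_{13}$.} For $b\le2c$ we have $N_A\ge N_{13}$ and $L_{13}-L_A\ge2c+1$. For $b\ge2c$ we have $\sqrt{N_{12}}\ge x/\sqrt2\ge b/(2\sqrt2)$ and $\sqrt{N_{13}}\le\sqrt{N_{12}}+1/2$, so
$$\sqrt{\frac{N_{13}}{N_{12}}}\le1+\frac{\sqrt2}b,\qquad\text{while}\qquad\frac{L_{13}}{L_{12}}\ge1+\frac{2(b+c)}{b^2+c^2}\ge1+\frac2b.$$

{\it If $x<1$, the algorithm chooses $A$.} Here $B<1$. The subtraction between $x$ and $z$ gives
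$$L\ge1+b^2+(c+1)^2\ge\tfrac53L_A,\qquad N\le\varphi^2N_A,$$
since $b\le c+1$ and $(c+1)^2>7$. The subtraction of $x$ from $1$ gives $N\le2N_A$, since $x\ge\zeta$, and
$$L=(b-1)^2+b^2+c^2\ge\tfrac{10}7L_A.$$
Indeed, the difference increases with $c$, is concave in $B$, and is positive at $c=7/4$, $B\in\{0,1\}$. As $5/3>\varphi$ and $10/7>\sqrt2$, both subtractions are worse than $A$.

So the algorithm repeats $E_{12}$, which lowers $b$ by $1$, until it chooses $A$ with $B\ge0$ or until $B$ becomes negative.

\vspace{1mm}
\noindent{\it Step 2: $A$ is chosen with $B\ge0$.} After exchanging two coordinates and changing the sign of $p$ we have
$$\xi=(x,z,\zeta),\qquad p=(-1,B,C),\qquad x=zB+\zeta C,$$
where at first $C=B+c$. We claim that while $C\ge\max(B,1)+1/4$, the algorithm subtracts $\zeta$ from $x$, which lowers $C$ by $1$.

This step lowers $L$ by $2C-1$ and $N$ by $\zeta(2x-\zeta)$. The subtraction between $x$ and $z$ lowers $L$ by at most $\max(2B-1,1)$, and it lowers $N$ at least as much. So it is worse.

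The subtraction of $\zeta$ from $z$ gives $L'=1+B^2+R^2$, where $R=B+C>1$. Our step gives $L''=1+B^2+(C-1)^2$. We have
$$L'-L''\ge(B+1)\big(R+\tfrac14\big),\qquad L'\le(B+1)(R^2+1),\qquad|\xi|\ge\zeta\sqrt{R^2+2}.$$
Since $(R+\frac15)\sqrt{R^2+2}>R^2+1$, these give $(|\xi|-\zeta)/(L''+\frac1{20})>|\xi|/L'$. This proves the claim.

The algorithm thus reaches a position with $-3/4\le C-\max(B,1)<1/4$. Suppose $B\le1$. The projection of $(0,1,1)$ to $p^\perp$ has squared length $(2+(B-C)^2)/L$, and its scalar product with $\xi$ is $1$. So at this position
$$F^{-2}\le L\big(2+(B-C)^2\big)\le(57/16)^2.$$
This contradicts~\eqref{start}, as $2b_0-1>11/3>57/16$.

Suppose $B\ge1$. If $C\le B$, then $x\ge(B+C)/2$; if $C\ge B$, then $x\ge B$. Since $2b_0-1\ge2B+5/2$, in both cases $x(2b_0-1)\ge L+B/4$. Together with $x\le2B$ and $|\xi|\ge x$, this again contradicts~\eqref{start}.

\vspace{1mm}
\noindent{\it Step 3: $B$ becomes negative.} Then $E_{12}$ was chosen at a position of Step~1 with $x\ge1$ and $0\le B<1$. There $N_A\ge N_{12}$, so
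$$L_A-L_{12}=(B+1)^2-(c-1)^2-1\ge-o(1).$$
Hence $c\le1+\sqrt3+o(1)$, and $b'=b-1$ satisfies
$$b'\ge c-2+\sqrt{(c-1)^2+1}-o(1).$$
So $b'\ge1-o(1)$, and $b'\ge\sqrt2-o(1)$ if $c\ge2$. In either case we eventually have $c^2(2+b'^2)\le15b'^2$.

The next step is at least as good as $A$. Let $G$ be the whole run followed by $A$. Then $pG=(1,-b',c-b')$ with $0<c-b'\le1$, so
$$L':=|pG|^2\le\min(1+c^2,\,2+b'^2).$$
Regard the initial value of $|\xi|^2$ and its value after $G$ as quadratic forms in $(y,z)$:
$$Q_0=(b_0y-cz)^2+y^2+z^2,\qquad Q'=(b'y-cz)^2+(y-z)^2+z^2.$$
Put $k=b_0-b'\ge1$ and $L_0=1+b_0^2+c^2\le2b_0^2$. We have $\det Q'=L'$, and the ratio $Q_0/Q'$ is at most $\operatorname{tr}(Q'^{-1}Q_0)=T/L'$, where
$$T=c^2k^2+L_0+(b_0-c)^2+b'^2+2\le c^2k^2+L_0+b_0^2.$$
The last inequality is $2ck-(c-b')^2\ge2$. Since $4b'k\le b_0^2$,
$$TL'\le15b'^2k^2+(L_0-b_0^2)(L_0+b_0^2)\le L_0^2-b_0^4/16\le\tfrac{63}{64}L_0^2.$$
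Therefore $F(G)^2/F(I)^2\ge L_0^2/(TL')\ge64/63$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{two} and of Corollary~\ref{cor}}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
The orbit of a cubic state is infinite, because the coordinates stay independent over $\Q$. Suppose that it is not eventually periodic. Then its states are distinct, and $S(s_n)\to0$ by Proposition~\ref{caps}. So for infinitely many $n$ we have $S(s_m)<S(s_n)$ for all $m>n$. Choose a sequence of such states that degenerates to a point of $X$, and normalize $y=1$.

By~\eqref{arith} and $t\le S$ we have $(tx)^2\le Kt\to0$. Hence also $t^2\le Ktz/x=o(z/x^2)$. No subtraction increases $S$ at these states, so~\eqref{approx} gives
\begin{equation}\label{small}
f_{ij}\le4t^2L=o(z/x^2)L.
\end{equation}
Thus the limit point is critical.

Suppose that it has type~(0). Scale $p$ so that $p_3=1$; then $p_1,p_2\to0$ and $-xp_1-yp_2=z$. So $-p_i\ge zx_i/N$ for $i=1$ or $i=2$. By~\eqref{delta},
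$$f_{i3}\ge\frac{zx_i}N\,(2-|p_i|-L)\ge(1-o(1))\frac z{3x^2},$$
contrary to~\eqref{small}. Type~(I) is excluded by Proposition~\ref{typeI}. Type~(II) is excluded by Proposition~\ref{slow} if $\cF=\cE$, and by Proposition~\ref{long} otherwise. This contradicts Proposition~\ref{crit}.

Conversely, let $s_n=s_{n+k}$ with $k>0$. The matrix $P$ of the period is a non-negative integer matrix of determinant $\pm1$, and the three vectors of $s_n$ are its eigenvectors. The eigenvalue $\lambda$ at $\xi$ exceeds $1$, since each step lowers $x+y+z$.

If the characteristic polynomial of $P$ were reducible, it would have a root $\pm1$. For a complex state this is impossible, as the other two eigenvalues have modulus $\lambda^{-1/2}$. For a real state an integer left eigenvector for that root would annihilate $\xi$, contrary to the hypothesis. So the polynomial is irreducible, and the eigenvectors are proportional to conjugate cubic vectors.
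\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Otherwise there are states degenerating to a point of $X$ for which both $S(\Phi(s))$ and $S(\Phi^2(s))$ are at most $(1+o(1))S(s)$. Normalize $y=1$. All transformations $G$ used below are admissible and satisfy $|qG|=O(|q|)$, so~\eqref{approx} allows us to work with $F$.

The limit point is critical. This is clear if $x<\infty$ there. If $x=\infty$, then $E_{23}$ shows that $f_{23}\le0$. For small fixed $g>0$, the ratios $F(G)/F(I)$ for $G=V_{0,0;\lfloor gx\rfloor}$ and $G=V_{\lfloor gx\rfloor,0;0}$ tend to
$$\frac{(1-g)L}{(p_2-g\sigma)^2+p_3^2}\qquad\text{and}\qquad\frac{(1-gz)L}{p_2^2+(p_3-g\sigma)^2}.$$
Both limits are at most $1$. Differentiation at $g=0$ shows that the first two values in~\eqref{inf} are non-positive.

At a point of type~(0) take $G=V_{\alpha,\beta;0}$ with $\alpha=\lfloor x/(2z)\rfloor$ and $\beta=\lfloor1/(2z)\rfloor$. If $r\xi=0$, the third entry of $rG$ differs from $r_3/2$ by at most $|r_1|+|r_2|$. Hence $|pG|^2/L\to1/4$. Since $|G^{-1}\xi|\ge|\xi|/2$, we get $S(s_G)\ge(2-o(1))S(s)$, a contradiction. Types~(I) and~(II) are excluded by Propositions~\ref{typeI} and~\ref{long}.
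\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{two} every infinite orbit reaches a state with $S\ge\varepsilon_0$. By the same theorem and~\eqref{loss}, we have $S\ge\varepsilon_0/25$ from then on.

(i) Termination gives a rational relation. Conversely, let $r\xi=0$ for a non-zero integer row $r$, and suppose that the orbit is infinite. We do not rescale along it. By~\eqref{ratio} we have $|u|^2=O(x)$, so $u$ is bounded. The row $r$ is a fixed combination of $u$ and $\overline u$, and it stays integer and non-zero. So $x$ is bounded away from $0$.

Every step lowers $x+y+z$ by at least $z$, and $W$ lowers it by $x$. Thus $z\to0$, and eventually $W$ is not used. The steps of $\cV$ keep the third coordinate. If $y$ did not tend to $0$, this coordinate would eventually stay the smallest and be constant. So $y\to0$. Then the first basis vector is eventually fixed, and $u_1$ is constant. By~\eqref{first} we get $u_1=v_1=0$. Hence $\xi$ is proportional to that basis vector, which contradicts $z>0$.

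(ii) The matrix $P$ of the period is non-negative, and it is irreducible because its characteristic polynomial is. The row $h$ is a left eigenvector for the eigenvalue of the positive vector $\xi$, and $h\xi=1$. By the Perron--Frobenius theorem $h>0$. So $H=1$ at a state of the period. Apply Proposition~\ref{caps} to this state with $\varepsilon=\varepsilon_0/25$.
\end{proof}

\section{Some open questions}\label{sec-open}

Enlarging $\cF$ changes the orbits, so the case $\cF=\cE$ does not imply periodicity for every larger set.

\begin{problem}
Does Theorem~\ref{main} hold for every set of JP-transformations containing $\cE$? Does it hold for two of the three subtractions?
\end{problem}

Our $\varepsilon_0$ comes from compactness, and we have not tried to optimize the exponent in Corollary~\ref{cor}.

\begin{problem}
Find the true order of the longest period in terms of $D$, for $\cV$ and for $\cE$.
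\end{problem}

\end{document}
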